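\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newenvironment{stm}[2]{\subsubsection{}\label{#2}{\bf #1.}\ \em}{\par\medskip}
\newenvironment{plainstm}[2]{\subsubsection{}\label{#2}{\bf #1.}\ }{\par\medskip}

\begin{document}

\title[]{Group bases and the isomorphism problem for periodic nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
The isomorphism problem for integral group rings asks whether $\Z G\cong\Z H$
implies $G\cong H$. For finite groups the answer is negative in general
(Hertweck~\cite{her}), but it is positive for nilpotent ones
(Roggenkamp and Scott~\cite{rs}, Weiss~\cite{w1,w2}).

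In this note we extend the theorem of Roggenkamp and Scott to all periodic
nilpotent groups. There is no restriction on the cardinality, the exponent or
the class.

\subsection{}\label{intro}
{\bf Theorem.} {\em Let $G$ be a periodic nilpotent group and let $H$ be any
group. If $\Z G\cong\Z H$, then $G\cong H$. If $G$ is a $p$-group, an
isomorphism of $\Z_p$-algebras $\Z_pG\cong\Z_pH$ is enough.}

\medskip
For infinite nilpotent groups the problem was studied by Ritter and
Sehgal~\cite{ris}, by R\"ohl and Furukawa (see~\cite{fur}), and by Jespers and
Juriaans~\cite{jj}. In particular, $H$ is known to be nilpotent, and the answer
is known to be positive for circle groups of nilpotent rings and for finitely
generated groups of class two. Whitcomb's argument~\cite{wh} applies to periodic
metabelian groups (see~\cite{seh}, Ch.~III), and so to periodic groups of class
at most three. We know of no earlier result covering a higher class for infinite
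periodic groups in general.

Two cases are not treated here: nilpotent groups with elements of infinite order,
and uncountable locally finite $p$-groups which are not nilpotent.

\subsection{}
Let $G$ be a nilpotent $p$-group and $H$ a group basis of $\Z_pG$. By Weiss'
theorem each finite subgroup of $H$ can be conjugated into $G$, whereas $H$
itself cannot always be, see~\ref{example}. The resulting embeddings of the
finite subgroups form an inverse system of sets with surjective maps, and we need
a point in its limit. For countable groups this is easy, see~\ref{countable}. In
general the sets are infinite and the index set has no cofinal sequence, so there
is no formal reason for the limit to be nonempty.

We reduce modulo $p$ and compare the gradings of the group algebra defined by $G$
and by $H$, one layer of the lower $p$-central series at a time. On each layer
the discrepancy is a derivation, which is a linear object. Nilpotency of $G$
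forces this derivation to be a sum of inner ones, only finitely many of which act
on any given element. The problem then splits into countable problems which
commute with each other. The last reduction is in the spirit of Kaplansky's
theorem on projective modules~\cite{kap}.

\subsection{Content of the sections}
Section~\ref{digest} collects the facts on finite groups of units that we use.
The Main theorem~\ref{main}, a statement about group algebras in characteristic
$p$, is proved in Section~\ref{sec-main}. The proof rests on two propositions
which are established, independently of Section~\ref{sec-main}, in
Sections~\ref{cocycles} and~\ref{conj}. In Section~\ref{appl} we deduce
Theorem~\ref{intro}.

\section{Finite groups of units: a digest of~\cite{w1,w2}}\label{digest}

\subsection{Group bases}\label{bases}
A {\em $p$-group} is a group all of whose elements have $p$-power order.
Periodic nilpotent groups are locally finite.

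Let $R$ be a commutative ring and $\eps:RG\to R$ the augmentation. A {\em group
basis} of $RG$ is a group of units of augmentation $1$ which is an $R$-basis. If
$\phi:RH\to RG$ is an isomorphism of $R$-algebras, the map
$h\mapsto\eps(\phi(h))^{-1}\phi(h)$ identifies $H$ with a group basis of $RG$.

Suppose $R$ is a domain and $G$ is locally finite. Then any group basis of $RG$
is locally finite. Indeed, a finitely generated subgroup of it is a linearly
independent subset of $RG_0$ for a finite $G_0\leq G$.

Subalgebras are always unital. We write $\Ad(w)(a)=waw^{-1}$ and
$\ad(b)(a)=[b,a]=ba-ab$.

Let $k$ be a field of characteristic $p$ and let $G$ be a locally finite
$p$-group. The finitely generated subalgebras of $kG$ are finite-dimensional. An
element $a$ is nilpotent if $\eps(a)=0$. Otherwise it is a unit, and $a^{-1}$ is
a polynomial in $a$. In particular, the group bases of $kG$ are $p$-groups.

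\subsection{The theorems of Weiss}

\begin{stm}{Theorem}{weiss1}
{\em(\cite{w1})} Let $G$ be a finite $p$-group. Any finite group of units of
augmentation $1$ in $\Z_pG$ is conjugate to a subgroup of $G$ by a unit of
$\Z_pG$.
\end{stm}

\begin{stm}{Theorem}{weiss2}
{\em(\cite{w2})} Let $G$ be a finite nilpotent group. Any finite group of units
of augmentation $1$ in $\Z G$ is conjugate to a subgroup of $G$ by a unit of
$\Q G$.
\end{stm}

\subsection{Homogeneous units}
Let $k$ be a field of characteristic $p$, let $G$ be a locally finite $p$-group,
and put $A=kG$. A normal subgroup $N$ defines a grading
$A=\bigoplus_{x\in G/N}A_x$, where $A_x$ is spanned by the coset $x$. The
elements of the spaces $A_x$ will be called {\em $N$-homogeneous}.

The proof of the next lemma is Coleman's orbit counting argument~\cite{col}.

\begin{stm}{Lemma}{coleman}
Let $F$ be a finite $p$-group and let $\beta,\gamma:F\to A^\times$ be
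homomorphisms whose values are $N$-homogeneous of augmentation $1$. If $\beta$
and $\gamma$ are conjugate by a unit, they are conjugate by an $N$-homogeneous
unit.

In particular, two homomorphisms $F\to G$ which are conjugate in $A^\times$ are
conjugate in $G$.
\end{stm}

\begin{proof}
Let $\beta(f)v\gamma(f)^{-1}=v$ for all $f\in F$, with $v$ a unit. Write
$v=\sum v_x$ with $v_x\in A_x$. The group $F$ acts on $G/N$ by
$f\cdot x=\deg\beta(f)\,x\,\deg\gamma(f)^{-1}$, and
$\beta(f)v_x\gamma(f)^{-1}=v_{f\cdot x}$. Thus $\eps(v_x)$ is constant on orbits.
Since $\eps(v)\neq0$, there is a fixed point $x$ with $\eps(v_x)\neq 0$. Then
$v_x$ is the required unit. The last claim is the case $N=1$.
\end{proof}

\begin{plainstm}{Definition}{defn}
A group basis $H$ of $A$ is {\em locally conjugate to $G$} if every finite
subgroup of either of the groups $G,H$ is conjugate in $A^\times$ to a subgroup
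of the other. It is {\em adapted to $N$} if its elements are $N$-homogeneous.
\end{plainstm}

If $H$ is adapted to $N$, then $H\cap A_x$ is a basis of $A_x$ for each $x$.

\begin{stm}{Corollary}{small}
Let $H$ be locally conjugate to $G$ and adapted to $N$. Then the conjugating
units in~\ref{defn} can be chosen in $kN$.
\end{stm}

\begin{proof}
Let $F\leq H$ be finite. By~\ref{coleman} there is a homogeneous unit $v$ with
$v^{-1}Fv\subseteq G$. Write $v=wg$ with $w\in kN$ and $g\in G$. Then
$w^{-1}Fw\subseteq G$. For $F\leq G$ write $v=wh$ with $h\in H$ instead.
\end{proof}

\section{Main theorem}\label{sec-main}

\subsection{}\label{main}
{\bf Theorem.} {\em Let $k$ be a field of characteristic $p$, let $G$ be a
nilpotent $p$-group, and let $H$ be a group basis of $kG$ locally conjugate to
$G$. Then there is an isomorphism $\alpha:H\to G$ whose restriction to each
finite subgroup is the conjugation by a unit of $kG$.}

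\subsection{Proof of the theorem}
We are free to enlarge $k$. Indeed, suppose $\alpha$ has been found over a larger
field, and let $F\leq H$ be finite. By~\ref{coleman}, $\alpha|_F$ is conjugate in
$G$ to an embedding $F\to G$ induced by a unit of $kG$. So $\alpha|_F$ is itself
induced by such a unit.

We therefore assume that $k$ is algebraically closed and that
$\dim_{\F_p}k\geq|G|$. Put $A=kG$.

An automorphism of $A$ is called {\em locally inner over} a subalgebra $W$ if on
every finite subset of $A$ it agrees with $\Ad(w)$ for some unit $w$ of $W$. The
inverse of such an automorphism has the same property. Such automorphisms
preserve the class of group bases locally conjugate to $G$.

The following proposition will be proved in~\ref{pf-step}.

\begin{stm}{Proposition}{step}
Let $N'\leq N$ be normal subgroups of $G$ such that $N/N'$ is elementary abelian
and central in $G/N'$. Let $H$ be locally conjugate to $G$ and adapted to $N$.
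Then there is an automorphism $\theta$ of $A$, locally inner over $kN$, such that
$\theta^{-1}(H)$ is adapted to $N'$.
\end{stm}

We apply it to the lower $p$-central series
$$N_0=G,\qquad N_{j+1}=[N_j,G]\,N_j^p.$$
This series need not terminate. The next lemma takes care of that.

\begin{stm}{Lemma}{series}
For each $e$ there is $j$ such that $N_j$ centralizes all elements of $G$ of
order dividing $p^e$.
\end{stm}

\begin{proof}
These elements generate a normal subgroup $\Omega$. It has finite exponent, since
its lower central factors are quotients of tensor powers of
$\Omega/[\Omega,\Omega]$. Hence there is a series
$\Omega=\Omega_0\geq\dots\geq\Omega_r=1$ of normal subgroups of $G$, with
$\Omega_i/\Omega_{i+1}$ elementary abelian and centralized by $G$. If $g\in G$
acts trivially on $\Omega/\Omega_i$, then $g^p$ acts trivially on
$\Omega/\Omega_{i+1}$. So the nilpotent group $G/C_G(\Omega)$ has finite
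exponent. It therefore has a finite central series with elementary abelian
factors, and the image of $N_j$ lies in the $j$-th term of this series.
\end{proof}

\subsubsection{}
Any group basis is adapted to $N_0$. Put $\eta_0=\mathrm{id}$. Using~\ref{step},
define inductively $\eta_{j+1}=\theta_j^{-1}\eta_j$, where $\theta_j$ is locally
inner over $kN_j$ and $H_{j+1}=\eta_{j+1}(H)$ is adapted to $N_{j+1}$.

Let $h\in H$ have order $p^e$ and take $j$ as in~\ref{series}. By~\ref{small}
there is a unit $w\in kN_j$ with $w^{-1}\eta_j(h)w\in G$. This element of $G$ has
order $p^e$, so it commutes with $w$. Thus $\eta_j(h)\in G$, and $\eta_j(h)$ is
fixed by all $\theta_l$ with $l\geq j$. Let $\alpha(h)$ be the stable value of
the sequence $\eta_j(h)$.

On each finite subgroup $\alpha$ agrees with some $\eta_j$, hence with a
conjugation. In particular, $\alpha:H\to G$ is an injective homomorphism.

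Finally, let $g\in G$ have order $p^e$, and take the same $j$. By~\ref{small},
$g$ is conjugate into $H_j$ by a unit of $kN_j$. This unit commutes with $g$, so
$g=\eta_j(h)$ for some $h\in H$ of order $p^e$. Then $g=\alpha(h)$. This reduces
the theorem to Proposition~\ref{step}.

\subsection{The inductive step}\label{pf-step}
Put $B=kN$. We encode the gradings by means of linear operators.

\subsubsection{}\label{bder}
A {\em $B$-derivation} is a linear map $\sigma:A\to A$ such that
$\sigma(B)\subseteq B$, and $\sigma(aa')=\sigma(a)a'+a\sigma(a')$ whenever $a$ or
$a'$ belongs to $B$. For a unit $w\in B$ one has
\begin{equation}\label{gauge}
\Ad(w)^{-1}\,\sigma\,\Ad(w)=\sigma+\ad\bigl(w^{-1}\sigma(w)\bigr).
\end{equation}

\subsubsection{}
Choose a homomorphism $\xi$ from $N$ to the additive group of $k$ with kernel
$N'$. It is constant on the $G$-conjugacy classes in $N$. Choose representatives
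$t_x$ of the cosets $x\in G/N$, with $t_1=1$. Extend $\xi$ to $G$ by
$\xi(nt_x)=\xi(n)$, and put $c(x,y)=\xi(t_xt_yt_{xy}^{-1})$.

Define a linear map $\pa:A\to A$ by $\pa(g)=\xi(g)g$ for $g\in G$. Then
\begin{equation}\label{leibniz}
\pa(aa')=\pa(a)a'+a\pa(a')+c(x,y)aa',\qquad a\in A_x,\ a'\in A_y.
\end{equation}
An $N$-homogeneous eigenvector of $\pa$ is $N'$-homogeneous.

Define a second linear map $\delta:A\to A$ by $\delta(h)=\eps(\pa h)\,h$ for
$h\in H$. Applying $\eps$ to~(\ref{leibniz}) with $a,a'\in H$, we see that
$\delta$ satisfies~(\ref{leibniz}) too, with the same $c$.

Since $c(1,x)=c(x,1)=0$, both $\pa$ and $\delta$ are diagonalizable
$B$-derivations. Their difference $E=\delta-\pa$ is an ordinary derivation of $A$
which preserves each $A_x$. Hence
$$d(g)=E(g)g^{-1}$$
is a $1$-cocycle of $G$ with values in the permutation module $B=kN$, where $G$
acts by conjugation.

\begin{stm}{Lemma}{local}
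The cocycle $d$ is a coboundary on every finite subgroup $F\leq G$.
\end{stm}

\begin{proof}
By~\ref{small} there is a unit $w\in B$ with $wFw^{-1}\subseteq H$. Let $g\in F$
and $h=wgw^{-1}$. Formula~(\ref{gauge}) for $\pa$ gives $\eps(\pa h)=\xi(g)$, so
$\delta(h)=\xi(g)h$. Formula~(\ref{gauge}) for $\delta$ now gives
$$\delta(g)+[w^{-1}\delta(w),g]=\xi(g)g=\pa(g).$$
Thus $d(g)=b-gbg^{-1}$ with $b=-w^{-1}\delta(w)$.
\end{proof}

\subsubsection{}
By Proposition~\ref{pieces} below, $E=\sum_{i\in I}\ad(f_i)$, where each
$f_i\in B$ is supported on a single conjugacy class of $G$, and each element of
$G$ commutes with all but finitely many $f_i$. The $f_i$ are eigenvectors of
$\pa$.

Proposition~\ref{conjugacy} below then provides an automorphism $\theta$, locally
inner over $B$, with $\theta^{-1}\delta\theta=\pa$. For $h\in H$ the element
$\theta^{-1}(h)$ is an $N$-homogeneous eigenvector of $\pa$. It is therefore
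$N'$-homogeneous. This proves Proposition~\ref{step} and the Main theorem.

\section{Cocycles with values in permutation modules}\label{cocycles}

\subsection{}
Let $k$ be a field and $X$ a $G$-set. We regard $k[X]$ as the space of finitely
supported functions on $X$, and denote by $\|a\|$ the cardinality of $\supp a$.

A cocycle is a map $d:G\to k[X]$ with $d(gh)=d(g)+g\,d(h)$. Note that
$$\|d(gh)\|\leq\|d(g)\|+\|d(h)\|,\qquad \|d(g^{-1})\|=\|d(g)\|.$$
We call $d$ {\em locally trivial} if it is a coboundary on every finite subgroup.

\begin{stm}{Proposition}{pieces}
Let $G$ be periodic and nilpotent, and let $d:G\to k[X]$ be a locally trivial
cocycle. Then there is a family $(f_i)_{i\in I}$ in $k[X]$ such that each $f_i$
is supported on one orbit, each $g\in G$ fixes all but finitely many $f_i$, and
$$d(g)=\sum_{i\in I}(1-g)f_i.$$
\end{stm}

\subsection{Three lemmas}
Related results are the theorem of Brailovsky, Pasechnik and Praeger~\cite{bpp}
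on uniformly almost invariant sets, and Holt's theorem~\cite{holt} on the ends of
uncountable locally finite groups. We do not use them.

\begin{stm}{Lemma}{central}
Let $G$ act faithfully and transitively on $X$, and let $d$ be a cocycle. If
$\|d(z)\|$ is bounded on an infinite set $\Sigma$ of central elements, then $d$
is a coboundary.
\end{stm}

\begin{proof}
The center acts freely on $X$. For $z\in\Sigma$ and $g\in G$, the equality
$d(zg)=d(gz)$ reads
\begin{equation}\label{commute}
d(g)=(1-g)d(z)+z\,d(g).
\end{equation}
Fix a non-principal ultrafilter on $\Sigma$; the word ``most'' will refer to it.
Let $Y$ be the set of points which lie in $\supp d(z)$ for most $z$. It is
finite, since $\|d(z)\|$ is bounded. Let $a_z\in k[Y]$ be the restriction of
$d(z)$ to $Y$.

Fix $g$ and put $Y'=Y\cup gY\cup\supp d(g)$. For most $z$ the set
$z\supp d(g)$ does not meet $Y'$, and
$$\supp d(z)\cap(Y'\cup g^{-1}Y')\subseteq Y.$$
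For such $z$, formula~(\ref{commute}) shows that $d(g)$ and $(1-g)a_z$ agree on
$Y'$. Both vanish outside $Y'$, so they are equal.

Thus the affine subspaces $\{a\in k[Y]:(1-g)a=d(g)\}$, $g\in G$, have the finite
intersection property. As $k[Y]$ is finite-dimensional, they have a common point.
\end{proof}

\begin{stm}{Lemma}{bounded}
Let a periodic nilpotent group $G$ act transitively on $X$, and let $d$ be a
locally trivial cocycle. If $\|d(g)\|$ is bounded on a generating set of $G$,
then $d$ is a coboundary.
\end{stm}

\begin{proof}
By local triviality $d$ vanishes on the kernel of the action. So we may assume
that the action is faithful. We use induction on the class $c$ of $G$, the case
of the trivial group being clear.

The last term $Z=\gamma_c(G)$ of the lower central series is generated by the
commutators of weight $c$ in the given generators. These commutators are central,
and $\|d\|$ is bounded on them. If there are infinitely many of them,
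Lemma~\ref{central} applies.

Otherwise $Z$ is finite. After subtracting a coboundary, which changes $\|d\|$ by
a bounded amount, we have $d|_Z=0$. Then $d$ is a cocycle of $G/Z$ with values in
$k[X]^Z\cong k[X/Z]$. It is locally trivial: if $d(g)=(1-g)a$ on a finite
subgroup containing $Z$, then $a$ is fixed by $Z$. The induction hypothesis
applies.
\end{proof}

\begin{stm}{Lemma}{ends}
Let a nilpotent group $G$ act transitively on an uncountable set $X$. Let $f$ be
a map from $X$ to a set $S$. Suppose that for each $g\in G$ one has $f(gx)=f(x)$
for all but finitely many $x$. Then $f$ is constant outside a finite set.
\end{stm}

\begin{proof}
We may assume that the action is faithful, and use induction on the class. Embed
$S$ in a field. Then $d(g)=f-gf$ is a cocycle with finitely supported values. Let
$Z$ be the center of $G$.

If $Z$ is uncountable, then $\|d\|$ is bounded on an infinite subset of $Z$.
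By~\ref{central}, $f$ differs from an invariant function, that is from a
constant, at finitely many points.

Let $Z$ be countable. Then $X/Z$ is uncountable. For an orbit $O\in X/Z$, let
$\bar f(O)$ be the set of the maps $Z\to S$, $z\mapsto f(zx)$, where $x\in O$.
The map $\bar f$ satisfies the hypothesis of the lemma for the action of $G/Z$ on
$X/Z$. By induction it is constant outside a finite set.

On the other hand, $f$ is constant on each orbit which avoids the countable set
$\bigcup_{z\in Z}\supp d(z)$. Hence there is $s\in S$ such that $f=s$ outside
finitely many $Z$-orbits. The $Z$-orbits containing infinitely many points with
$f\neq s$ form a finite $G$-invariant subset of $X/Z$. This subset must be empty.
So $f=s$ outside a finite set.
\end{proof}

\subsection{Proof of the proposition}

\subsubsection{}\label{transitive}
Suppose first that $X$ is transitive, and let $K$ be the subgroup
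$\{g:d(g)=0\}$. We claim that $G$ is the union of a chain of subgroups
$K\leq G_1\leq G_2\leq\cdots$, on each of which $d$ is a coboundary. We may assume
that $d$ is not a coboundary on $G$.

Every finite subsystem of the linear system
$$f(x)-f(g^{-1}x)=d(g)(x),\qquad g\in G,\ x\in X,$$
has a solution. Hence the whole system has a solution $f:X\to k$, possibly of
infinite support. It is not constant outside a finite set, so $X$ is countable
by~\ref{ends}.

The translates $gf$ take values in the countable set $f(X)$, and each differs
from $f$ at finitely many points. So there are countably many of them. Since $K$
is the stabilizer of $f$, the set $G/K$ is countable. Choose coset
representatives $g_1,g_2,\dots$ and put $G_n=\langle K,g_1,\dots,g_n\rangle$.

The values of $d$ on $G_n$ are supported on the finitely many $G_n$-orbits which
meet $\supp d(g_1)\cup\dots\cup\supp d(g_n)$. Lemma~\ref{bounded} applies to each
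of these orbits. This proves the claim.

Write $d(g)=(1-g)a_n$ for $g\in G_n$. Put $f_1=a_1$, and $f_n=a_n-a_{n-1}$ for
$n>1$. All the $f_n$ are fixed by $K$, and $f_n$ is fixed by $G_{n-1}$ for $n>1$.
Moreover, $d(g)=\sum_n(1-g)f_n$ for all $g\in G$.

\subsubsection{}
In general, apply~\ref{transitive} to the component $d_O$ of $d$ on each orbit
$O$, and take the union of the resulting families. Let $g\in G$. For all but
finitely many orbits $d_O(g)=0$, and then $g$ fixes every member of the family of
$O$. In each of the remaining families $g$ moves only finitely many members. The
proposition is proved.

\section{Conjugating derivations}\label{conj}

\subsection{}
In this section $k$ is algebraically closed of characteristic $p$, $G$ is a
locally finite $p$-group, $N$ is a subgroup, $A=kG$ and $B=kN$. The
$B$-derivations are as in~\ref{bder}.

A locally finite operator has a unique Jordan decomposition, and this
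decomposition is compatible with restriction to stable subspaces.

\begin{stm}{Proposition}{conjugacy}
Let $\pa$ and $\delta$ be diagonalizable $B$-derivations. Suppose that
$$\delta=\pa+\sum_{i\in I}\ad(f_i),$$
where the $f_i\in B$ are eigenvectors of $\pa$, and each element of $A$ commutes
with all but finitely many $f_i$. Then there is an automorphism $\theta$ of $A$,
locally inner over $B$, such that $\theta^{-1}\delta\theta=\pa$.
\end{stm}

\subsection{Finite case}
For a $B$-derivation $\sigma$ and a unit $w\in B$ put
$$\sigma^w=\Ad(w)\,\sigma\,\Ad(w)^{-1}=\sigma-\ad\bigl(\sigma(w)w^{-1}\bigr).$$
The next lemma is a normal form statement of the classical Poincar\'e--Dulac
type.

\begin{stm}{Lemma}{normal}
Let $\sigma$ be a diagonalizable $B$-derivation, let $W\subseteq B$ be a
$\sigma$-stable subalgebra, and let $b\in W$. Then $\sigma+\ad(b)$ is locally
finite, and its semisimple part is $\sigma^w$ for a unit $w\in W$.
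\end{stm}

\begin{proof}
Replace $W$ with the subalgebra generated by the $\sigma$-eigencomponents of $b$.
It is $\sigma$-stable and finite-dimensional. Let $W_\mu$ be the eigenspaces of
$\sigma$ in $W$. Let $W^\lambda$ be the generalized eigenspaces of the operator
$L(x)=\sigma(x)+bx$ on $W$. Since $L(xy)=L(x)y+x\sigma(y)$, we have
$W^\lambda W_\mu\subseteq W^{\lambda+\mu}$.

Some $W^\lambda$ contains an element $w$ with $\eps(w)\neq0$, that is, a unit.
From $W=\bigoplus_\mu wW_\mu$ we get $W^\lambda=wW_0$. So $L(w)=wn$ with
$\sigma(n)=0$. By~(\ref{gauge}),
$$\Ad(w)^{-1}\bigl(\sigma+\ad(b)\bigr)\Ad(w)=\sigma+\ad(n).$$
The operator $\ad(n)=\ad(n-\eps(n))$ is nilpotent and commutes with $\sigma$. The
lemma follows.
\end{proof}

\begin{stm}{Corollary}{relative}
Let $\sigma,\rho$ be diagonalizable $B$-derivations, and let $W\subseteq B$ be a
$\sigma$-stable subalgebra. Let $U\subseteq U'$ be $\rho$-stable subspaces of
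$A$. Suppose that $\rho=\sigma$ on $U$, and that $\rho=\sigma+\ad(b)$ on $U'$ for
some $b\in W$. Then there is a unit $w\in W$ which centralizes $U$ and satisfies
$\rho=\sigma^w$ on $U'$.
\end{stm}

\begin{proof}
The centralizer of $U$ in $W$ contains $b$. It is $\sigma$-stable because $U$ is.
Apply~\ref{normal} to this centralizer. The operator $\sigma+\ad(b)$ preserves
$U'$ and is diagonalizable on it. So it agrees on $U'$ with its semisimple part.
\end{proof}

\subsection{Countable case}
We return to the setting of~\ref{conjugacy}. Join $i,j\in I$ by an edge if $f_i$
and $f_j$ do not commute. This graph is locally finite, so its connected
components are countable.

For a component $C$, let $W_C$ be the subalgebra generated by the $f_i$ with
$i\in C$, and put
$$e_C=\sum_{i\in C}\ad(f_i),\qquad \delta_C=\pa+e_C.$$
The algebras $W_C$ for different components commute with each other. Each $W_C$
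is stable under $\pa$ and $\delta_C$, and $\delta_C=\delta$ on $W_C$.

\begin{stm}{Lemma}{component}
There is an automorphism $\theta_C$ of $A$, locally inner over $W_C$, such that
$\theta_C^{-1}\delta_C\theta_C=\pa+\mu_C$, where $\mu_C$ is locally nilpotent and
commutes with $\pa$.
\end{stm}

\begin{proof}
1. {\em A filtration of $A$.} Write $W=W_C$. Number the generators of $W$ as
$f_1,f_2,\dots$, adding zeros if $C$ is finite. Let $V_n$ be the centralizer in
$A$ of $\{f_i:i>n\}$. The $V_n$ form an increasing sequence of $\pa$-stable
subalgebras with union $A$. On $V_n$ one has
$$\delta_C=\pa+\ad(s_n),\qquad s_n=f_1+\dots+f_n.$$
Call a subspace {\em bounded} if it lies in some $V_n$. Conjugation by a unit
takes bounded subspaces to bounded ones.

\smallskip
2. {\em The semisimple part of $\delta_C$.} The $\delta$-eigencomponents of
$f_1,\dots,f_n$ lie in $W$. They generate a finite-dimensional $\delta_C$-stable
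subalgebra $W_n$ containing $s_n$. The span $\widetilde V_n$ of $W_nV_nW_n$ is
$\delta_C$-stable, contains $V_n$, and lies in some $V_m$.

On $\widetilde V_n$ the operator $\delta_C$ agrees with $\pa+\ad(s_m)$.
By~\ref{normal}, $\delta_C$ is locally finite. Moreover, its semisimple part
$\tau$ preserves $\widetilde V_n$ and agrees there with $\pa+\ad(b)$ for some
$b\in W$. In particular, $\tau$ is a $B$-derivation.

The pair $\pa,\tau$ thus has the following properties, which are symmetric in
$\pa$ and $\tau$.
\begin{itemize}
\item Both are diagonalizable $B$-derivations preserving $W$.
\item Any bounded subspace lies in a bounded $\pa$-stable subspace, and also in a
bounded $\tau$-stable one.
\item On any bounded subspace $\tau-\pa$ agrees with $\ad(b)$ for some $b\in W$.
\end{itemize}

\smallskip
3. {\em Back and forth.} Call a pair $(v,U)$ {\em good} if $v$ is a unit of $W$,
$U$ is a bounded $\pa$-stable subspace, and $\tau\Ad(v)=\Ad(v)\pa$ on $U$. The
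pair $(1,0)$ is good.

Let $(v,U)$ be good, and let $U'\supseteq U$ be bounded and $\pa$-stable. The
$B$-derivation $\sigma=\Ad(v)^{-1}\tau\Ad(v)$ is diagonalizable, preserves $W$,
and equals $\pa$ on $U$. By~(\ref{gauge}), on $U'$ one has $\pa=\sigma+\ad(b')$
for some $b'\in W$. Corollary~\ref{relative} with $\rho=\pa$ gives a unit
$w\in W$ centralizing $U$, with $\pa=\sigma^w$ on $U'$. Then $(vw^{-1},U')$ is
good, and $\Ad(vw^{-1})=\Ad(v)$ on $U$.

The pair $(v^{-1},vUv^{-1})$ is good with the roles of $\pa$ and $\tau$
exchanged, so we can enlarge $vUv^{-1}$ in the same way. Alternating the two
steps, we obtain good pairs $(v_n,U_n)$ with $U_n\subseteq U_{n+1}$ and
$$\Ad(v_{n+1})|_{U_n}=\Ad(v_n)|_{U_n},\qquad
V_n\subseteq U_n\cap v_nU_nv_n^{-1}.$$
The maps $\Ad(v_n)|_{U_n}$ glue to a bijection $\theta_C:A\to A$. It is an
automorphism, locally inner over $W$, and $\theta_C^{-1}\tau\theta_C=\pa$. It
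remains to put $\mu_C=\theta_C^{-1}(\delta_C-\tau)\theta_C$.
\end{proof}

\subsection{Proof of the proposition}

\subsubsection{}
Say that an operator on $A$ is {\em of type $C$} if either it is an automorphism
locally inner over $W_C$, or on each finite subset it agrees with $\ad(b)$ for
some $b\in W_C$. An operator of the first kind fixes the centralizer of $W_C$
pointwise. An operator of the second kind annihilates this centralizer.

The operators $\theta_C^{\pm1}$ and $e_C$ are of type $C$. So is $\mu_C$, which
is of the second kind. Indeed, let $\Phi$ be a finite set. Choose $w,b\in W_C$
such that $\theta_C=\Ad(w)$ on $\Phi\cup\pa\Phi$ and $e_C=\ad(b)$ on
$\theta_C\Phi$. Then for $a\in\Phi$
$$\mu_C(a)=\bigl[\theta_C^{-1}\bigl(\pa(w)w^{-1}+b\bigr),\,a\bigr],$$
and $\theta_C^{-1}$ preserves $W_C$.

Operators $P,P'$ of different types $C,C'$ commute. Indeed, $P$ commutes with the
left and right multiplications by $W_{C'}$. On the set $\{a,Pa\}$ the operator
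$P'$ agrees with an operator built from these multiplications.

\subsubsection{}
For a finite set $J$ of components, let $A_J$ be the centralizer of all $W_C$
with $C\notin J$. These subalgebras form a directed family with union $A$. Each
$A_J$ is stable under $\pa$ and under the operators of all types.

On $A_J$ put $\theta=\prod_{C\in J}\theta_C$. These definitions are compatible,
and they give an automorphism $\theta$ of $A$ which is locally inner over $B$.

On $A_J$ we have $\delta=\pa+\sum_{C\in J}e_C$. Conjugation by $\theta_C$
replaces $\pa+e_C$ with $\pa+\mu_C$, and does not change the operators of other
types. Therefore, on $A_J$,
$$\theta^{-1}\delta\theta=\pa+\sum_{C\in J}\mu_C.$$
The $\mu_C$ are locally nilpotent, and they commute with each other and with
$\pa$. So the right-hand side is a Jordan decomposition. The left-hand side is
diagonalizable, hence $\sum_{C\in J}\mu_C=0$ on $A_J$. This proves
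Proposition~\ref{conjugacy}.

\section{Application: $p$-adic and integral group rings}\label{appl}

\subsection{The $p$-adic case}

\subsubsection{}\label{reduction}
Let $G$ be a locally finite $p$-group and let $H$ be a group basis of $\Z_pG$.
By~\ref{bases}, $H$ is locally finite. Each finite subgroup of $H$ lies in
$\Z_pG_0$ for a finite $G_0\leq G$, so by~\ref{weiss1} it is conjugate to a
subgroup of $G$. In particular, $H$ is a $p$-group, and the same argument applies
with $G$ and $H$ exchanged.

Reduction modulo $p$ thus identifies $H$ with a group basis of $\F_pG$ which is
locally conjugate to $G$.

\begin{stm}{Theorem}{padic}
Let $G$ be a nilpotent $p$-group and let $H$ be a group basis of $\Z_pG$. Then
there is an isomorphism $\alpha:H\to G$ whose restriction to each finite subgroup
is the conjugation by a unit of $\Z_pG$.

In particular, any augmentation preserving automorphism of the $\Z_p$-algebra
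$\Z_pG$ is the composition of an automorphism of $G$ with an automorphism which
is inner on every finite subset.
\end{stm}

\begin{proof}
Take the isomorphism $\alpha$ given by~\ref{reduction} and Theorem~\ref{main}.
Let $F\leq H$ be finite, and let $\beta:F\to G$ be an embedding induced by a unit
of $\Z_pG$. The maps $\alpha|_F$ and $\beta$ are conjugate in $\F_pG$.
By~\ref{coleman} they are conjugate in $G$.

For the last claim, take for $H$ the image of $G$ under the given automorphism.
\end{proof}

\begin{plainstm}{Example}{example}
Unlike in the finite case, $H$ need not be conjugate to $G$. Let $K$ be a finite
$p$-group with a non-central element $g$, and put $v=1+p(g-1)$. Then
$vKv^{-1}\neq K$: otherwise, $v$ being congruent to $1$ modulo $p$, it would
centralize $K$.

Let $G$ be the restricted direct product of infinitely many copies of $K$, and
let $H$ be the product of the corresponding copies of $vKv^{-1}$. Any unit of
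$\Z_pG$ commutes with all but finitely many of these copies. So it cannot
conjugate $H$ to $G$.
\end{plainstm}

\begin{plainstm}{Remark}{countable}
For countable groups nilpotency can be dropped: the conclusion of~\ref{padic}
holds for every countable locally finite $p$-group. This is a direct consequence
of Weiss' theorem and may well be known.

Indeed, let $F\leq F'$ be finite subgroups of $H$. By~\ref{reduction}
and~\ref{coleman}, any embedding $F\to G$ induced by a unit extends to an
embedding $F'\to G$ of the same kind. The same is true with $G$ and $H$
exchanged, and one concludes by going back and forth.
\end{plainstm}

\subsection{Proof of Theorem~\ref{intro}}
The claim about $\Z_p$ follows from~\ref{bases} and~\ref{padic}.

Let $G$ be periodic and nilpotent, and let $H$ be a group basis of $\Z G$. The
group $H$ is locally finite. By~\ref{weiss2}, for each finite $F\leq H$ there is
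a unit $u\in\Q G$ with $u^{-1}Fu\subseteq G$. So the finite subgroups of $H$ are
nilpotent. Thus both $G$ and $H$ are the restricted direct products of their
Sylow subgroups $G_p$ and $H_p$.

Fix a prime $p$ and let $\pi:\Q G\to\Q G_p$ be the projection. For $F$ and $u$ as
above,
$$\pi(h)=\pi(u)\,\pi(u^{-1}hu)\,\pi(u)^{-1},\qquad h\in F.$$
If $F\leq H_q$ with $q\neq p$, this shows that $\pi(F)=1$. If $F\leq H_p$, it
shows that the elements $\pi(h)$, $h\in F$, are distinct and linearly
independent. Since $\pi(H_p)=\pi(H)$ spans $\Z G_p$, the map $\pi$ identifies
$H_p$ with a group basis of $\Z G_p$, hence of $\Z_pG_p$.

By~\ref{padic}, $H_p\cong G_p$ for every $p$. Therefore $H\cong G$.

\begin{thebibliography}{BPP}

\bibitem[BPP]{bpp} L.~Brailovsky, D.~Pasechnik, C.~Praeger, Subsets close to
invariant subsets for group actions, Proc. Amer. Math. Soc. {\bf 123} (1995),
2283--2295.

\bibitem[C]{col} D.~B.~Coleman, On the modular group ring of a $p$-group,
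Proc. Amer. Math. Soc. {\bf 15} (1964), 511--514.

\bibitem[F]{fur} T.~Furukawa, Isomorphism of group rings of infinite nilpotent
groups, Osaka J. Math. {\bf 24} (1987), 95--105.

\bibitem[He]{her} M.~Hertweck, A counterexample to the isomorphism problem for
integral group rings, Ann. of Math. {\bf 154} (2001), 115--138.

\bibitem[Ho]{holt} D.~F.~Holt, Uncountable locally finite groups have one end,
Bull. London Math. Soc. {\bf 13} (1981), 557--560.

\bibitem[JJ]{jj} E.~Jespers, S.~O.~Juriaans, Isomorphisms of integral group rings
of infinite groups, J. Algebra {\bf 223} (2000), 171--189.

\bibitem[K]{kap} I.~Kaplansky, Projective modules, Ann. of Math. {\bf 68} (1958),
372--377.

\bibitem[RiS]{ris} J.~Ritter, S.~K.~Sehgal, Isomorphism of group rings,
Arch. Math. {\bf 40} (1983), 32--39.

\bibitem[RoS]{rs} K.~Roggenkamp, L.~Scott, Isomorphisms of $p$-adic group rings,
Ann. of Math. {\bf 126} (1987), 593--647.

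\bibitem[S]{seh} S.~K.~Sehgal, Topics in group rings, Marcel Dekker, New York,
1978.

\bibitem[W1]{w1} A.~Weiss, Rigidity of $p$-adic $p$-torsion, Ann. of Math.
{\bf 127} (1988), 317--332.

\bibitem[W2]{w2} A.~Weiss, Torsion units in integral group rings, J. Reine Angew.
Math. {\bf 415} (1991), 175--187.

\bibitem[Wh]{wh} A.~Whitcomb, The group ring problem, Ph.D. thesis, University of
Chicago, 1968.

\end{thebibliography}

\end{document}
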